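\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\Sphere{{\mathbb S}}
\def\eps{{\varepsilon}}
\def\mcA{{\mathcal A}}
\def\mcD{{\mathcal D}}
\def\mcE{{\mathcal E}}
\def\mcH{{\mathcal H}}
\def\mcX{{\mathcal X}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{proposition}[theorem]{\sc Proposition\rm}
\newtheorem{remark}[theorem]{\sc Remark\rm}

\begin{document}
\title{Stability without minimality for the Oseen--Frank hedgehog and the anisotropic Ginzburg--Landau vortex in the unit ball $B^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimality of the hedgehog $n(x)=x/|x|$ for the Oseen--Frank energy
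\[
E[u]=\int_{B^3}\Big[k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\Big]dx
\]
among maps $u\in H^1(B^3,\Sphere^2)$ with $u(x)=x$ on $\partial B^3$. The hedgehog is known to be linearly stable exactly when $8(k_2-k_1)+k_3\ge0$, and it has been an open question whether it is minimizing throughout this range. We show that it is not: for all $k_1$ and $k_3$, minimality fails once $k_2$ is small, even locally in $H^1$. Conversely, for all $k_1$ and $k_2$, the hedgehog is the unique minimizer once $k_3$ is large. We also obtain an anisotropic Ginzburg--Landau energy for which the degree-one vortex has a positive definite second variation for every $\eps>0$ but is not a minimizer for small $\eps$.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a symmetric point defect is whether its stability implies its global minimality. For the degree-one Ginzburg--Landau vortex in the unit ball, Ignat and Nguyen \cite{IN24} proved stability and $H^1$-local minimality in all dimensions. Global minimality is now also known: see \cite{INSZ} for dimensions $N\ge7$, \cite{CLWY} for $N=2$, and \cite{IN26} for all $N\ge2$. In this paper we treat an older instance of the question, which comes from nematic liquid crystals, and we find the opposite answer.

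Let $B=B^3$ be the unit ball. For constants $k_1,k_2,k_3>0$, consider the Oseen--Frank functional
\[
E[u]=\int_B\Big[k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\Big]dx,
\]
where $u$ belongs to
\[
\mcA=\{u\in H^1(B,\Sphere^2):u(x)=x\text{ on }\partial B\}.
\]
The three terms measure splay, twist and bend. The saddle-splay term is constant on $\mcA$ and is omitted. Minimizers exist by Hardt, Kinderlehrer and Lin \cite{HKL}. For all values of the constants, the \emph{hedgehog}
\[
n(x)=\frac xr,\qquad r=|x|,
\]
is a critical point, with $E[n]=16\pi k_1$.

The hedgehog is the unique minimizer when $k_1=k_2=k_3$ (Brezis, Coron and Lieb \cite{BCL}) and, more generally, when $k_1\le k_2$ (Lin \cite{Lin}, H\'elein \cite{Helein}, Ou \cite{Ou}). H\'elein \cite{Helein} showed in 1987 that it is unstable when $k_3<8(k_1-k_2)$. In the remaining range
\begin{equation}\label{Eq:Stable}
0<8(k_1-k_2)\le k_3,
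\end{equation}
Cohen and Taylor \cite{CT} and Kinderlehrer and Ou \cite{KO} proved that it is linearly stable. Whether it is minimizing throughout \eqref{Eq:Stable} has remained open; see \cite{Ball,BL}. Our main result answers this question in the negative.

\begin{theorem}\label{Thm:Main}
There is an absolute constant $c_*\in(0,1)$ with the following property. If
\begin{equation}\label{Eq:Small}
k_2\max\{k_1,k_3\}^2\le c_*k_1^3,
\end{equation}
then there exists $u\in\mcA$ with $E[u]<E[n]$. The map $u$ can be chosen equal to $n$ near the origin and near $\partial B$, locally Lipschitz away from the origin, and arbitrarily close to $n$ in $H^1(B)$.
\end{theorem}

Conditions \eqref{Eq:Stable} and \eqref{Eq:Small} hold together whenever $k_3\ge8k_1$ and $k_2$ is small. The hedgehog is then linearly stable, but it is not even an $H^1$-local minimizer. The next theorem shows that minimality is governed by a different threshold, and that this threshold is always finite.

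\begin{theorem}\label{Thm:Threshold}
There is a non-increasing function $\Lambda:(0,1)\to[8,\infty)$ such that, for $k_2<k_1$, the hedgehog minimizes $E$ in $\mcA$ if and only if
\[
k_3\ge\Lambda(k_2/k_1)\,(k_1-k_2).
\]
It is the unique minimizer if the inequality is strict. Moreover, $\Lambda(\kappa)\ge\sqrt{c_*/\kappa}$, so that $\Lambda(\kappa)\to\infty$ as $\kappa\to0$.
\end{theorem}

The closest earlier work is the recent paper of Bousquet and Lamy \cite{BL}, which is based on a stability estimate for $n$ as a minimizing harmonic map. They prove that $n$ is the unique minimizer if $k_1\le k_2+\delta\min\{k_2,k_3\}$, for some $\delta\in(0,1/8]$. They also prove that one can take $\delta=1/8$ among competitors which are continuous away from the origin. Both results require $k_2\ge\frac89k_1$. Theorem \ref{Thm:Threshold} applies to every ratio $k_2/k_1$, and it contains their first result, with any $\delta<1/\Lambda(1/2)$. Theorem \ref{Thm:Main} shows that their second result does not extend to the whole range \eqref{Eq:Stable}.

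The competitors in Theorem \ref{Thm:Main} cannot be uniformly close to $n$. This follows from a nonlinear form of the stability theorem of \cite{CT,KO}.

\begin{theorem}\label{Thm:Local}
Suppose \eqref{Eq:Stable} holds. If $u\in\mcA$ and $|u-n|\le\frac15$ a.e.\ in $B$, then
\[
E[u]\ge E[n]+(k_1-k_2)\int_B\frac{|u-n|^4}{r^2}\,dx.
\]
\end{theorem}

The gap between stability and minimality persists when the singularity is regularized. Take $k_1=1$, $k_2\le1\le k_3$ and $\eps>0$, and consider
\[
E_\eps[u]=\int_B\Big[|\nabla u|^2+(k_2-1)(u\cdot\curl u)^2+(k_3-1)|u\times\curl u|^2+\frac{(1-|u|^2)^2}{2\eps^2}\Big]dx
\]
on
\[
\mcA^{GL}=\{u\in H^1(B,\RR^3):|u|\le1,\ u(x)=x\text{ on }\partial B\}.
\]
On $\mcA$ one has $E_\eps=E-8\pi$. For $k_2=k_3=1$, $E_\eps$ is twice the standard Ginzburg--Landau energy. Its vortex solution is $u_\eps=f_\eps(r)n$, where
\begin{equation}\label{Eq:ODE}
f_\eps''+\frac2rf_\eps'-\frac2{r^2}f_\eps=-\frac1{\eps^2}(1-f_\eps^2)f_\eps\ \text{ in }(0,1),\qquad f_\eps(0)=0,\quad f_\eps(1)=1.
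\end{equation}
Since $\curl u_\eps=0$, the same map $u_\eps$ is a critical point of $E_\eps$ for all $k_2$ and $k_3$.

\begin{theorem}\label{Thm:GL}
Suppose $k_3\ge10^4$ and $0<k_2\le c_*k_3^{-2}$. Then the second variation of $E_\eps$ at $u_\eps$ is positive definite for every $\eps>0$. However, for all sufficiently small $\eps$, $u_\eps$ does not minimize $E_\eps$ in $\mcA^{GL}$.
\end{theorem}

\begin{remark}
We do not compute $\Lambda$, and we do not decide whether $\Lambda(\kappa)=8$ for $\kappa$ close to $1$. The finiteness of $\Lambda$ is proved by compactness and comes with no explicit bound. The constants $c_*$ and $10^4$ are not optimized.
\end{remark}

We now describe the mechanism behind Theorem \ref{Thm:Main}. Along a tube of integral curves of $u$ with cross-section $A(s)$, the splay energy is $\int(A')^2/A\,ds$. A tube which carries unit flux and shrinks to a point after a length $\ell$ therefore costs at least $4/\ell$. In the hedgehog all tubes stop at the origin. A tube that is deflected slightly, passes the origin and stops behind it is longer, and so it is cheaper. Near the origin such a tube runs across the surrounding field. We flatten it into a thin sheet along a plane through the origin. Both directors then lie almost in that plane, so the transition between them is almost pure twist, which is cheap when $k_2$ is small. The surrounding field is displaced at a cost that is only quadratic in the thickness of the sheet. The perturbation is a needle variation in the sense of Weierstrass, and the second variation cannot detect it; compare Ball and Marsden \cite{BM} in elasticity.

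For Theorem \ref{Thm:Threshold}, we center a hypothetical competitor at the nearest translate of $n$, as in the method of Bianchi and Egnell \cite{BE}, and we normalize its scale. A Hardy-type estimate involving only the bend prevents loss of compactness as $k_3\to\infty$. The limit is a bend-free field in $\RR^3$. Its twist is transported along its integral curves, and we show that the twist vanishes using the renormalization theory of DiPerna and Lions \cite{DL}. Lin's null Lagrangian \cite{Lin} then identifies the limit. The stability part of Theorem \ref{Thm:GL} uses the theorem and the orthogonal decomposition of \cite{IN24}.

In Section \ref{Sec:Ren} we introduce a renormalized energy and prove Theorem \ref{Thm:Local}. Theorems \ref{Thm:Main}, \ref{Thm:Threshold} and \ref{Thm:GL} are proved in Sections \ref{Sec:Non}, \ref{Sec:Min} and \ref{Sec:GL}, respectively.

\section{The renormalized energy and local minimality}\label{Sec:Ren}

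For a unit vector field $u$, we write
\[
S=\dv u,\qquad T=u\cdot\curl u,\qquad b=(u\cdot\nabla)u=-u\times\curl u.
\]
Thus $b\cdot u=0$ and $|\curl u|^2=T^2+|b|^2$.

\subsection{A translation invariant form of the energy}

Let $\dot H^1=\{v\in L^6(\RR^3,\RR^3):\nabla v\in L^2\}$, and let $\|\cdot\|$ denote the $L^2(\RR^3)$ norm. Smooth compactly supported maps are dense in $\dot H^1$. For $v\in\dot H^1$ one has $\|v/r\|\le2\|\nabla v\|$ and
\begin{equation}\label{Eq:DivCurl}
\|\nabla v\|^2=\|\dv v\|^2+\|\curl v\|^2,\qquad\int_{\RR^3}\big[\tr(\nabla v)^2-(\dv v)^2\big]dx=0.
\end{equation}
We work in the class
\[
\mcX=\{u:\RR^3\to\Sphere^2:\ u-n\in\dot H^1\},
\]
and we regard $\mcA$ as a subset of $\mcX$ by extending its elements by $n$. The translates $n_p=n(\cdot-p)$ belong to $\mcX$, and $\mcX$ is invariant under translations and dilations. For $u\in\mcX$ and $p\in\RR^3$, define
\[
\mcH_p[u]=\int_{\RR^3}\frac{|u-n_p|^2}{|x-p|^2}\,dx,\qquad
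\mcD[u]=\int_{\RR^3}\Big[|\nabla u|^2+\tr(\nabla u)^2-(\dv u)^2\Big]dx.
\]
Let $M$ be the matrix of $\nabla u$ restricted to the plane $u^\perp$, in an orthonormal basis. The integrand of $\mcD$ equals
\begin{equation}\label{Eq:Lin}
|M|^2-2\det M+|b|^2=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2+|b|^2 .
\end{equation}
Its non-negativity is Lin's inequality \cite{Lin}. The \emph{renormalized energy} is
\[
\mcE[u]=k_1\mcD[u]+(k_2-k_1)\|T\|^2+(k_3-k_1)\|b\|^2 .
\]
It is translation invariant, and $\mcE[u(\cdot/\lambda)]=\lambda\mcE[u]$ for $\lambda>0$.

\begin{lemma}\label{Lem:Ren}
Let $u\in\mcX$, $p\in\RR^3$ and $v=u-n_p$. Then
\begin{align}
\mcD[u]&=\|\nabla v\|^2-2\mcH_p[u],\label{Eq:D}\\
\mcE[u]&=k_1\big(\|\dv v\|^2-2\mcH_p[u]\big)+k_2\|T\|^2+k_3\|b\|^2.\label{Eq:E}
\end{align}
If $u\in\mcA$, then $\mcE[u]=E[u]-E[n]$ and
\begin{equation}\label{Eq:ST}
\int_B(S^2+T^2)\,dx\ge16\pi.
\end{equation}
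\end{lemma}

\begin{proof}
We may assume $p=0$. We have $\nabla n=r^{-1}(I-n\otimes n)$, and $|u|=1$ gives $n\cdot v=-\frac12|v|^2$. Expand the integrand of $\mcD[n+v]$. The terms without $v$ cancel, and the terms linear in $\nabla v$ add up to
\[
-\frac4r\,n\cdot\partial_rv=\frac2r\,\partial_r|v|^2,
\]
whose integral is $-2\mcH_0[u]$. By \eqref{Eq:DivCurl}, the quadratic terms integrate to $\|\nabla v\|^2$. This proves \eqref{Eq:D}. Since $\curl v=\curl u$, \eqref{Eq:E} follows from \eqref{Eq:DivCurl}.

If $u\in\mcA$, then
\[
\int_B\Big[S^2-\frac4{r^2}\Big]dx=\int_B\Big[(\dv v)^2+\frac4r\dv v\Big]dx=\|\dv v\|^2-2\mcH_0[u].
\]
Hence $\mcE[u]=E[u]-E[n]$. Taking $(k_1,k_2,k_3)=(1,1,0)$, we see that the difference of the two sides of \eqref{Eq:ST} is $\mcD[u]-\|b\|^2$. This is non-negative by \eqref{Eq:Lin}.
\end{proof}

\subsection{A calibration near the hedgehog}

\begin{proof}[Proof of Theorem \ref{Thm:Local}]
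By \eqref{Eq:Stable}, the energy density is at least
\[
k_2(S^2+T^2)+(k_1-k_2)(S^2+8|b|^2).
\]
In view of \eqref{Eq:ST}, it suffices to prove
\begin{equation}\label{Eq:Cal}
\int_B(S^2+8|b|^2)\,dx\ge16\pi+\int_B\frac{|u-n|^4}{r^2}\,dx .
\end{equation}
Let $c=u\cdot n$ and $t=1-c=\frac12|u-n|^2\le\frac1{50}$. Define $\Phi(c)=4+8t+60t^2$. Since $u\cdot\nabla c=b\cdot n+(1-c^2)/r$, we have
\[
\dv\Big(\frac{\Phi(c)}r\,u\Big)=\frac{\Phi S}r+\frac{\Phi'\,b\cdot n}r+\frac{(1-c^2)\Phi'-c\Phi}{r^2}.
\]
Because $b\perp u$, we also have $|b\cdot n|\le|b|\sqrt{1-c^2}$. Completing the squares in $S$ and $|b|$, we obtain
\[
S^2+8|b|^2\ge\dv\Big(\frac{\Phi(c)}r\,u\Big)-\frac P{r^2},
\]
where
\[
P=\frac{\Phi^2}4-c\Phi+(1-c^2)\Big(\frac{(\Phi')^2}{32}+\Phi'\Big)=-30t^2+1260t^3+450t^4\le-4t^2 .
\]
The field $\Phi(c)u/r$ belongs to $W^{1,1}(B)$, and its flux through $\partial B$ is $4\pi\Phi(1)=16\pi$. Integrating gives \eqref{Eq:Cal}.
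\end{proof}

\section{Non-minimality for a small twist constant}\label{Sec:Non}

In this section we write $x=(\zeta,x_3)$ with $\zeta\in\RR^2\cong\mathbb C$, and we set $\varrho=|\zeta|$ and $e=\zeta/\varrho$. We fix a smooth function $\eta:\RR\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. A parameter $K\ge1$ plays the role of $k_3/k_1$. All constants denoted by $C$ or implied by $O(\cdot)$ are absolute.

\subsection{The planar problem: A tube which overshoots the origin}

For a planar unit vector field $m$ and a thickness $H\ge0$, define
\begin{equation}\label{Eq:F}
F[m,H]=\int_{\{H>0\}}\Big[\frac1H\Big(\dv(Hm)-\frac{2H}\varrho\Big)^2-\frac{2H|m-e|^2}{\varrho^2}+KH|(m\cdot\nabla)m|^2\Big]d\zeta .
\end{equation}
We will see that $F$ is the leading order splay and bend energy of a thin sheet. If $H=\psi^2$, the first term of the integrand is
\begin{equation}\label{Eq:psi}
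\big(2m\cdot\nabla\psi+(\dv m-2/\varrho)\psi\big)^2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Sub}
F[m,H_1+H_2]\le F[m,H_1]+F[m,H_2].
\end{equation}

\begin{lemma}\label{Lem:Planar}
There is an absolute constant $\varrho_0>0$ such that, for every $K\ge1$, there exist $L\ge4$ and smooth functions $\alpha,\psi:\RR^2\to\RR$ with the following properties. Here $H=\psi^2$ and $\omega=\partial_\varrho H-H/\varrho$.
\begin{enumerate}[(a)]
\item $\alpha=H=0$ for $\varrho\le\varrho_0$, and $\alpha=\omega=0$ for $\varrho\ge2L$.
\item $|\nabla^jH|\le C\varrho^{1-j}$ for $j\le2$, and $|\nabla^j\alpha|+|\nabla^j\omega|\le C\varrho^{-1-j}$ for $j\le1$.
\item $F[e^{i\alpha}e,H]\le-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\beta\in C_c^\infty((\frac\pi6,\frac\pi3))$ with $\int\beta^2(\vartheta)\cos\vartheta\,d\vartheta=1$. For $L\ge4$ and $0<\delta<\frac14$, set
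\[
y=\zeta+\eta(\varrho/L),\qquad m=\frac y{|y|},\qquad\psi=\big(1-\eta(|y|/\delta)\big)\,|y|^{1/2}\beta(\arg y).
\]
The support of $\psi$ does not meet the real segment $[-1,0]$, and $\varrho\ge\frac12$ on it.

\medskip\noindent\underline{Step 1:} \emph{We show that $F[m,H]=-4+O(\delta)+O(K/L)$.}

In $\{\varrho\le L\}$ we have $y=\zeta+1$. We use polar coordinates $\zeta=-1+se^{i\vartheta}$, in which $m=e^{i\vartheta}$, $(m\cdot\nabla)m=0$ and $m\cdot e=\partial_s\varrho$. With or without the cut-off factor in $\psi$, the integrand of $F$ is $O(1/s)$ for $s\le2\delta$. So dropping this factor changes $F$ by $O(\delta)$. Once it is dropped, $H=s\beta^2(\vartheta)$ and $\dv(Hm)=2H/s$. The integrand of $F$, multiplied by the Jacobian $s$, becomes
\[
4\beta^2s^2\Big[\Big(\frac1s-\frac1\varrho\Big)^2-\frac{1-\partial_s\varrho}{\varrho^2}\Big]=4\beta^2\,\partial_s\Big(s-\frac{s^2}\varrho\Big).
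\]
The ray with angle $\vartheta$ reaches $\varrho=L$ at $s=L+\cos\vartheta+O(1/L)$. There $s-s^2/\varrho=-\cos\vartheta+O(1/L)$. The region $\{\varrho\le L\}$ therefore contributes $-4+O(\delta)+O(1/L)$.

In $\{\varrho\ge2L\}$, $(m,\psi)$ coincides with $(e,\psi_0)$, where $\psi_0=\varrho^{1/2}\beta(\arg\zeta)$. For this pair, each of the three terms in \eqref{Eq:F} vanishes.

In $\{L\le\varrho\le2L\}$, we have $|y-\zeta|\le1$ and $|\nabla(y-\zeta)|\le C/L$. Hence, for $j=0,1$,
\[
|\nabla^j(m-e)|\le CL^{-1-j},\qquad|\nabla^j(\psi-\psi_0)|\le CL^{-1/2-j}.
\]
Using \eqref{Eq:psi}, we find that the integrand is $O(KL^{-3})$ there. This region contributes $O(K/L)$, and Step 1 is proved.

\medskip\noindent\underline{Step 2:} \emph{Conclusion.}

We fix $\delta$ as a small absolute constant and take $L$ to be a large absolute multiple of $K$, so that $F[m,H]\le-3$. Off the segment $[-1,0]$, the quotient $y/\zeta=1+\eta(\varrho/L)/\zeta$ avoids $(-\infty,0]$, so its principal argument is smooth. Let $\xi$ be a fixed smooth function which vanishes near $[-1,0]$ and equals $1$ for $\varrho\ge2$ and near the support of $\psi$. Set $\alpha=\xi\arg(y/\zeta)$. Then $e^{i\alpha}e=m$ near the support of $\psi$, which gives (c). Property (a) is clear.

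On $\{\varrho\le4\}$ the functions $\alpha$ and $H$ do not depend on $L$. On $\{\varrho\ge4\}$ we have $|\nabla^j(y-\zeta)|\le C\varrho^{-j}$ for $j\le2$, and $H=G(y)$ with $G$ smooth and homogeneous of degree one. So $|\nabla^j(H-G(\zeta))|\le C\varrho^{-j}$ for $j\le2$. Since $G(\zeta)$ does not contribute to $\omega$, (b) follows.
\end{proof}

\subsection{The three-dimensional competitor: Inserting a twisted sheet}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We may assume $k_1=1$. As $\mcE$ is non-decreasing in $k_3$, we may also assume $k_3=K\ge1$. Then \eqref{Eq:Small} reads $k_2K^2\le c_*$.

It suffices to find $u\in\mcX$ such that $v=u-n$ is Lipschitz, has compact support in $\RR^3\setminus\{0\}$, and $\mcE[u]<0$. Indeed, for small $\lambda$, the map $u(\cdot/\lambda)$ then belongs to $\mcA$, has renormalized energy $\lambda\mcE[u]<0$, and tends to $n$ in $H^1(B)$ as $\lambda\to0$.

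Take $\alpha$, $H$ and $\omega$ from Lemma \ref{Lem:Planar}. For a small absolute constant $\gamma\in(0,1)$ to be chosen, set
\[
\sigma=K^{-1/2},\qquad\theta=\gamma\sigma,\qquad\mu=\gamma/K .
\]
The constants $C$ below do not depend on $\gamma$.

\medskip\noindent\underline{Step 1:} \emph{Construction of $u$.}

For $t\in[0,3]$, let $\tau(t)=\min\{t,1,3-t\}$ and $\ell(t)=\min\{1,(t-1)_+\}$. Define
\[
Z(\zeta,t)=\mu t\varrho+\ell(t)H(\zeta),\qquad m(\zeta,t)=e^{i\tau(t)\alpha(\zeta)}e,\qquad w=m\cdot\nabla_\zeta Z .
\]
Write $J=\partial_tZ$. Then $J=\mu\varrho+H$ for $1<t<2$, and $J=\mu\varrho$ otherwise. So $(\zeta,t)\mapsto(\zeta,\theta Z(\zeta,t))$ is a system of coordinates on the sheet
\[
\Sigma=\{\varrho>0,\ 0\le x_3\le\theta Z(\zeta,3)\},
\]
with volume element $\theta J\,d\zeta\,dt$. The part $1<t<2$ carries the tube of Lemma \ref{Lem:Planar}. The other two parts are twist walls.

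Let $V_0=x/\varrho=(e,x_3/\varrho)$, so that $n=V_0/|V_0|$. We define $u=V/|V|$, where
\[
V=\begin{cases}
V_0&\text{below }\Sigma,\\
(m,\theta w)&\text{in }\Sigma,\\
V_0+\theta\,\omega(\zeta)\,\eta\big(x_3/(\sigma\varrho)\big)\,e_3&\text{above }\Sigma.
\end{cases}
\]
In $\Sigma$ we have
\[
V-V_0=(m-e,\theta\tilde w),\qquad\tilde w=w-\frac Z\varrho=(m-e)\cdot\nabla_\zeta Z+\ell(t)\omega .
\]
This difference is continuous in $t$. It equals $0$ at $t=0$ and $\theta\omega e_3$ at $t=3$. Since $Z\le C\varrho$, we have $x_3\le\sigma\varrho$ in $\Sigma$ when $\gamma$ is small. Hence $V$ is continuous across $\partial\Sigma$. It follows that $V-V_0$ is Lipschitz and supported in
\[
\Omega=\{\varrho_0\le\varrho\le2L,\ 0\le x_3\le2\sigma\varrho\}.
\]
The same is true of $v$. All the estimates below are made in $\Omega$, where $|V|\ge1$, $|V_0|\le C$ and $|\nabla V_0|\le C/\varrho$. In particular,
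\begin{equation}\label{Eq:Gen}
|b|\le|(V\cdot\nabla)V|,\qquad|\nabla v|\le C|\nabla(V-V_0)|+\frac C\varrho|V-V_0|,\qquad|T|\le C|\nabla v| .
\end{equation}

\medskip\noindent\underline{Step 2:} \emph{Splay and bend in the sheet.}

By Lemma \ref{Lem:Planar}(b), $|\nabla_\zeta Z|\le C$, $J\le C\varrho$, and the pair $Y=(m-e,\tilde w)$ satisfies
\begin{equation}\label{Eq:Y}
|Y|+|\partial_tY|+\varrho|\nabla_\zeta Y|\le C\varrho^{-1}.
\end{equation}
Consequently $|w|\le C$ and
\[
m\cdot\nabla_\zeta w=m\cdot\nabla_\zeta\tilde w+(m-e)\cdot\nabla_\zeta\frac Z\varrho+\frac{\ell\omega}\varrho=O(\varrho^{-2}).
\]
The field $V$ is tangent to the surfaces $\{t=\text{const}\}$. In the coordinates $(\zeta,t)$ its components are $(m,0)$. Therefore
\[
V\cdot\nabla=m\cdot\nabla_\zeta,\qquad\dv V=\frac{\dv_\zeta(Jm)}J .
\]
This is the key point: no derivative across the sheet appears in the splay or in the bend.

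From $|V|^2=1+\theta^2w^2$ and $|V_0|^2=1+\theta^2Z^2/\varrho^2$, we get $V\cdot\nabla|V|=O(\theta^2\varrho^{-2})$ and $|V|-|V_0|=O(\theta^2\varrho^{-1})$. Since $r=\varrho|V_0|$, we obtain
\begin{align*}
\dv v&=\frac a{|V|}+O(\theta^2\varrho^{-2}),\qquad\text{where }a=\frac{\dv_\zeta(Jm)}J-\frac2\varrho,\\
\frac{|v|^2}{r^2}&=\frac{|m-e|^2}{\varrho^2}+O(\theta\varrho^{-4}),\\
|b|^2&\le|(m\cdot\nabla_\zeta)m|^2+C\theta^2\varrho^{-4}.
\end{align*}
We will use repeatedly that $\int_{\varrho\ge\varrho_0}\varrho^{-3}\,d\zeta\le C$.

By \eqref{Eq:Y}, both $\varrho^{-1}\dv_\zeta(\varrho m)-2/\varrho$ and $(m\cdot\nabla_\zeta)m$ are $O(\varrho^{-2})$. Thus $F[m(\cdot,t),\mu\varrho]\le CK\mu$ for every $t$. Together with \eqref{Eq:Sub} and Lemma \ref{Lem:Planar}(c), this gives
\[
\int_0^3F[m(\cdot,t),J(\cdot,t)]\,dt\le-3+CK\mu=-3+C\gamma .
\]
The negative term in $F$ is bounded, so we also have $\iint Ja^2\,d\zeta\,dt\le C$. Using $(\dv v)^2\le(1+\theta)a^2+C\theta^3\varrho^{-4}$, we conclude that
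\begin{equation}\label{Eq:In}
\int_\Sigma\Big[(\dv v)^2-\frac{2|v|^2}{r^2}+K|b|^2\Big]dx\le\theta\big(-3+C\gamma+C\theta+CK\theta^2\big)\le\theta(-3+C\gamma).
\end{equation}

\medskip\noindent\underline{Step 3:} \emph{Twist in the sheet.}

As a function of $x$, the coordinate $t$ satisfies $|\nabla t|\le C/(\theta J)$. By \eqref{Eq:Gen} and \eqref{Eq:Y}, $|T|\le C/(\theta J\varrho)$. Since $J\ge\mu\varrho$,
\begin{equation}\label{Eq:Tw}
\int_\Sigma T^2\,dx\le C\int_0^3\!\!\int_{\varrho\ge\varrho_0}\frac{d\zeta\,dt}{\theta J\varrho^2}\le\frac C{\theta\mu}.
\end{equation}

\medskip\noindent\underline{Step 4:} \emph{The region above the sheet.}

Here $V_1=V-V_0$ satisfies
\[
|V_1|\le\frac{C\theta}\varrho,\qquad|\nabla V_1|\le\frac{C\theta}{\sigma\varrho^2},\qquad|(V_0\cdot\nabla)V_1|\le\frac{C\theta}{\varrho^2}.
\]
The last bound holds because $x_3/\varrho$ is constant along rays from the origin. For the same reason $(V_0\cdot\nabla)V_0=0$. As $\theta\le\sigma$, \eqref{Eq:Gen} yields $|b|\le C\theta\varrho^{-2}$ and $|\nabla v|\le C\theta\sigma^{-1}\varrho^{-2}$. The height of $\Omega$ over the point $\zeta$ is $2\sigma\varrho$, and $k_2\le1$. Hence
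\begin{equation}\label{Eq:Out}
\int_{\Omega\setminus\Sigma}\big[(\dv v)^2+k_2T^2+K|b|^2\big]dx\le C\theta^2\Big(\frac1\sigma+K\sigma\Big)\le C\gamma\theta .
\end{equation}

\medskip\noindent\underline{Step 5:} \emph{Conclusion.}

Inserting \eqref{Eq:In}--\eqref{Eq:Out} into \eqref{Eq:E} with $p=0$, we get
\[
\mcE[u]\le\theta\Big(-3+C\gamma+\frac{Ck_2}{\theta^2\mu}\Big)=\theta\Big(-3+C\gamma+\frac{Ck_2K^2}{\gamma^3}\Big).
\]
We fix $\gamma$ with $C\gamma\le1$, and then $c_*\in(0,1)$ with $Cc_*\le\gamma^3$. Then $\mcE[u]\le-\theta<0$.
\end{proof}

\section{Minimality for a large bend constant}\label{Sec:Min}

\subsection{Rigidity of bend-free fields}

\begin{lemma}\label{Lem:NoTwist}
If $u\in\mcX$ and $b=0$, then $\curl u=0$.
\end{lemma}

\begin{proof}
Since $b=0$, we have $\curl u=Tu$. Thus $\dv(Tu)=0$ in distributions, with $T\in L^2(\RR^3)$.

\medskip\noindent\underline{Step 1:} \emph{We show that $\dv(|T|u)=0$.}

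Let $T_j$ be standard mollifications of $T$. Because $u\in H^1_{loc}$ and $T\in L^2$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} gives
\[
g_j:=\dv(T_ju)\to0\quad\text{in }L^1_{loc}.
\]
For $\phi(t)=\sqrt{t^2+\delta^2}$, we have
\[
\dv\big(\phi(T_j)u\big)=\phi'(T_j)g_j+\big(\phi(T_j)-T_j\phi'(T_j)\big)S,
\]
where $|\phi'|\le1$ and $0\le\phi(t)-t\phi'(t)\le\delta$. Letting $j\to\infty$ and then $\delta\to0$ proves the claim.

\medskip\noindent\underline{Step 2:} \emph{We show that $T=0$.}

The function $s=u\cdot x$ belongs to $H^1_{loc}$, and $u\cdot\nabla s=b\cdot x+|u|^2=1$. Fix $s_0>0$. Choose $\chi\in C^1(\RR)$, bounded and Lipschitz, with $\chi'<0$ on $(-\infty,s_0)$ and $\chi=0$ on $[s_0,\infty)$. Since $|T|u\in L^2$, we may test the equation of Step 1 with $\eta(r/R)\chi(s)$, where $\eta$ is the cut-off function of Section \ref{Sec:Non}. This gives
\[
\int_{\{r\le R\}}|T|\,|\chi'(s)|\,dx\le\frac{C_\chi}R\int_{\{r\ge R,\ s<s_0\}}|T|\,dx .
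\]
For $R>2s_0$, we have $u\cdot n<\frac12$, and so $|u-n|>1$, on the last domain of integration. The set $\{|u-n|>1\}$ has finite measure because $u-n\in L^6$. As $T\in L^2$, the right hand side tends to zero as $R\to\infty$. Hence $T=0$ a.e.\ in $\{s<s_0\}$. Since $s_0$ is arbitrary, $T=0$.
\end{proof}

The next lemma is the equality case of Lin's inequality; compare \cite{Lin,Ou}.

\begin{lemma}\label{Lem:Eq}
If $u\in\mcX$, $\curl u=0$ and $\mcD[u]\le0$, then $u=n_p$ for some $p\in\RR^3$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Lin}, the integrand of $\mcD[u]$ vanishes. Since $\nabla u$ is symmetric, it follows that $\nabla u=q(I-u\otimes u)$ for a scalar function $q$.

The expression $(\dv u)^2-\tr(\nabla u)^2$ is a null Lagrangian. It is bounded by $|\nabla u|^2$ for every unit vector field, with equality for $u$. So $u$ minimizes the Dirichlet energy on every ball among $\Sphere^2$-valued maps with the same boundary values. By Schoen and Uhlenbeck \cite{SU}, $u$ is a smooth harmonic map outside a discrete set.

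On the complement of this set, which is connected, we have
\[
2\nabla q=\nabla\dv u=\Delta u=-|\nabla u|^2u=-2q^2u .
\]
By Gronwall's inequality, $q$ either vanishes identically or has no zeros. The first case is excluded because constant maps do not belong to $\mcX$. In the second case $\nabla(u/q)=I$, so $u=q\,(x-p)$ for some $p$. Thus $u=\pm n_p$, and $u\in\mcX$ selects the plus sign.
\end{proof}

\subsection{Compactness and the minimality threshold}

The following estimate shows that the bend controls the tail of $\mcH_0$.

\begin{lemma}\label{Lem:Tail}
Let $u\in\mcX$, $v=u-n$ and $R>1$. Then, with an absolute constant $C$,
\[
\int_{\{r>R^2\}}\frac{|v|^2}{r^2}\,dx\le2\|b\|\,\mcH_0[u]^{1/2}+\frac{\mcH_0[u]}{\log R}+\frac{C\|\nabla v\|^3}{\sqrt R}.
\]
\end{lemma}

\begin{proof}
Since $(n\cdot\nabla)n=0$, we have $b=\partial_rv+(v\cdot\nabla)n+(v\cdot\nabla)v$. Using $n\cdot v=-\frac12|v|^2$ and $|v|\le2$, we find
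\[
v\cdot b\ge\frac12\partial_r|v|^2+\frac{|v|^2}r-\frac{|v|^3}{2r}-|v|^2|\nabla v| .
\]
Let $\chi(r)$ be $0$ for $r\le R$, $1$ for $r\ge R^2$, and $\log(r/R)/\log R$ in between. We multiply by $2\chi/r$ and integrate by parts to obtain
\[
\int_{\RR^3}\chi\frac{|v|^2}{r^2}\,dx\le2\|b\|\,\mcH_0[u]^{1/2}+\int_{\RR^3}r\chi'\,\frac{|v|^2}{r^2}\,dx+\int_{\{r>R\}}\Big[\frac{|v|^3}{r^2}+\frac{2|v|^2|\nabla v|}r\Big]dx .
\]
Here $r\chi'\le1/\log R$. The norms of $r^{-2}$ in $L^2(\{r>R\})$ and of $r^{-1}$ in $L^6(\{r>R\})$ are $O(R^{-1/2})$. The H\"older and Sobolev inequalities therefore bound the last integral by $CR^{-1/2}\|\nabla v\|^3$.
\end{proof}

\begin{proposition}\label{Prop:Large}
Let $k_1=1$ and $k_2\in(0,1)$. If $k_3$ is sufficiently large, then $\mcE[u]>0$ for every $u\in\mcX$ which is not a translate of $n$. In particular, $n$ is the unique minimizer of $E$ in $\mcA$.
\end{proposition}

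\begin{proof}
Suppose by contradiction that there are $K_j\to\infty$ and $u_j\in\mcX$, none of them a translate of $n$, such that $\mcE[u_j]\le0$ for $k_3=K_j$.

\medskip\noindent\underline{Step 1:} \emph{Normalization.}

By scaling and rotation, $\|\nabla(n_p-n_{p'})\|^2$ is a positive multiple of $|p-p'|$. Hence, by \eqref{Eq:D}, the function $p\mapsto\mcH_p[u_j]$ is continuous and tends to infinity as $|p|\to\infty$. It attains its minimum, and the minimum is positive. After a translation and a dilation, we may assume that
\begin{equation}\label{Eq:Norm}
1=\mcH_0[u_j]\le\mcH_p[u_j]\quad\text{for all }p\in\RR^3 .
\end{equation}
Set $v_j=u_j-n$, and let $T_j$ and $b_j$ be the twist and the bend of $u_j$. Then \eqref{Eq:E} gives
\[
\|\dv v_j\|^2+k_2\|T_j\|^2+K_j\|b_j\|^2\le2 .
\]
By \eqref{Eq:DivCurl}, $(v_j)$ is bounded in $\dot H^1$. Also $\|b_j\|\to0$. Along a subsequence, $v_j\to v$ weakly in $\dot H^1$ and almost everywhere. The limit $u=n+v$ belongs to $\mcX$ and satisfies $(u\cdot\nabla)u=0$ and $\|\dv v\|^2\le2$.

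\medskip\noindent\underline{Step 2:} \emph{We show that $\mcH_p[u_j]\to\mcH_p[u]$ for every $p$.}

On bounded sets the integrals converge by dominated convergence, since $|u_j-n_p|\le2$. For $r>2|p|$, the integrand is at most $C(|v_j|^2r^{-2}+|p|^2r^{-4})$. By Lemma \ref{Lem:Tail},
\[
\lim_{R\to\infty}\limsup_{j\to\infty}\int_{\{r>R^2\}}\frac{|v_j|^2}{r^2}\,dx=0 .
\]
The claim follows. In particular, \eqref{Eq:Norm} holds for $u$.

\medskip\noindent\underline{Step 3:} \emph{Conclusion.}

By Lemma \ref{Lem:NoTwist}, $\curl u=0$. Then \eqref{Eq:DivCurl} and \eqref{Eq:D} give $\mcD[u]=\|\dv v\|^2-2\le0$. By Lemma \ref{Lem:Eq}, $u=n_p$ for some $p$. So $\mcH_p[u]=0$, which contradicts \eqref{Eq:Norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Threshold}]
Write $\kappa=k_2/k_1$ and $k_3=\lambda(k_1-k_2)$. For $u\in\mcA$,
\begin{equation}\label{Eq:Split}
\frac{E[u]-E[n]}{k_1-k_2}=\Big(\int_B(S^2+\lambda|b|^2)\,dx-16\pi\Big)+\frac\kappa{1-\kappa}\Big(\int_B(S^2+T^2)\,dx-16\pi\Big).
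\end{equation}
The right hand side is continuous and non-decreasing in $\lambda$. By \eqref{Eq:ST}, it is also non-decreasing in $\kappa$. The set of $\lambda$ for which $n$ is minimizing is non-empty by Proposition \ref{Prop:Large}. It is therefore a closed half-line $[\Lambda(\kappa),\infty)$, and $\Lambda$ is non-increasing. H\'elein's instability result \cite{Helein} gives $\Lambda\ge8$.

Suppose $\lambda>\Lambda(\kappa)$ and $u\in\mcA$ is a minimizer. Comparing \eqref{Eq:Split} at $\lambda$ and at $\Lambda(\kappa)$, we find $b=0$. Then $E[u]=E[n]$ for every value of $k_3$, and Proposition \ref{Prop:Large} gives $u=n$.

Finally, if $\kappa\le c_*$, Theorem \ref{Thm:Main} applies with $k_3=k_1\sqrt{c_*/\kappa}$ and yields $(1-\kappa)\Lambda(\kappa)>\sqrt{c_*/\kappa}$. If $\kappa>c_*$, the lower bound follows from $\Lambda\ge8$.
\end{proof}

\section{The Ginzburg--Landau model: A stable non-minimizing vortex}\label{Sec:GL}

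We use the following facts from \cite{IN24}. The profile $f=f_\eps$ satisfies $f/r\in C^2([0,1])$, and $0<f<1$ and $0<f'\le f/r$ in $(0,1)$. The quadratic form
\[
Q^{GL}[v]=\int_B\Big[|\nabla v|^2-\frac1{\eps^2}(1-f^2)|v|^2+\frac2{\eps^2}f^2(n\cdot v)^2\Big]dx
\]
is bounded below on $H_0^1(B,\RR^3)$ by a positive multiple of $\|\nabla v\|^2$; see \cite[Theorem 1.2]{IN24} and its proof. Every $v\in C_c^\infty(B\setminus\{0\},\RR^3)$ splits as $v=\mathring w+z$, where, on each sphere $\partial B_r$, $\mathring w$ is tangent and divergence-free and the tangential part of $z$ is a gradient. Moreover $Q^{GL}[v]=Q^{GL}[\mathring w]+Q^{GL}[z]$; see \cite[Proposition 3.1]{IN24}.

\begin{lemma}\label{Lem:f}
With $s=r/\eps$, one has $f_\eps^2(r)\ge s^2/(s^2+5)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Regard $f$ as a function of $s\in(0,1/\eps]$, and let $\phi=s/\sqrt{s^2+5}$. Then
\[
\phi''+\frac2s\phi'-\frac2{s^2}\phi+(1-\phi^2)\phi=\frac{3s^2\phi}{(s^2+5)^2}\ge0 .
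\]
By \eqref{Eq:ODE}, $W=s^2(f\phi'-\phi f')$ satisfies $W'\ge s^2f\phi(\phi^2-f^2)$. Suppose that the maximum of $\phi/f$ exceeds $1$. It is then attained at some $s_1\in[0,1/\eps)$, and $W(s_1)=0$. But then $W>0$ just to the right of $s_1$, so $\phi/f$ increases there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:GL}]
\underline{Proof of the positive definiteness.} For $v\in C_c^\infty(B\setminus\{0\},\RR^3)$ and small $t$, the map $u_\eps+tv$ belongs to $\mcA^{GL}$. Since $\curl u_\eps=0$,
\begin{align*}
Q[v]&:=\frac12\frac{d^2}{dt^2}\Big|_{t=0}E_\eps[u_\eps+tv]\\
&=Q^{GL}[v]+\int_Bf^2\Big[(k_2-1)(n\cdot\curl v)^2+(k_3-1)|n\times\curl v|^2\Big]dx .
\end{align*}
This form extends continuously to $H_0^1(B,\RR^3)$.

Write $v=\mathring w+z$ as above. Then $n\cdot\curl z=0$. On each sphere, $n\times\curl z$ is a gradient, while $n\times\curl\mathring w=-r^{-1}\partial_r(r\mathring w)$ is divergence-free, so these two fields are orthogonal. Hence $Q[v]=Q[\mathring w]+Q[z]$ and $Q[z]\ge Q^{GL}[z]$.

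It remains to bound $Q[\mathring w]$. As $\dv\mathring w=0$, we have $\|\nabla\mathring w\|=\|\curl\mathring w\|$. Setting $h=r\mathring w$ and using Lemma \ref{Lem:f}, we obtain
\[
Q[\mathring w]\ge k_2\int_B(n\cdot\curl\mathring w)^2dx+\frac1\eps\int_{\Sphere^2}\int_0^\infty\big[A(s)|\partial_sh|^2-P(s)|h|^2\big]\,ds\,d\sigma,
\]
where $d\sigma$ is the surface measure and
\[
A(s)=\frac{5+k_3s^2}{5+s^2}\ge1,\qquad P(s)=\frac5{5+s^2}.
\]
Muckenhoupt's form of Hardy's inequality \cite{Muck} states that, if $h(0)=0$, then
\[
\int_0^\infty P|h|^2ds\le4N\int_0^\infty A|\partial_sh|^2ds,\qquad N=\sup_{s>0}\Big(\int_0^s\frac1A\Big)\Big(\int_s^\infty P\Big).
\]
Here $\int_0^sA^{-1}\le s/k_3+\frac\pi2\sqrt{5/k_3}$ and $\int_s^\infty P\le\min\{5/s,\frac\pi2\sqrt5\}$. For $k_3\ge10^4$, this gives
\[
N\le\frac5{k_3}+\frac{5\pi^2}{4\sqrt{k_3}}<\frac18 .
\]
Therefore $Q[\mathring w]\ge\min\{k_2,\frac12\}\|\nabla\mathring w\|^2$, and $Q$ is positive definite.

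\medskip\noindent\underline{Proof of the non-minimality.} Let $u$ be the map given by Theorem \ref{Thm:Main}. Then $f_\eps u\in\mcA^{GL}$ has the same modulus as $u_\eps$. The two maps coincide outside a compact subset of $B\setminus\{0\}$ which does not depend on $\eps$, and $u$ is Lipschitz near this set. By Lemma \ref{Lem:f}, $f_\eps\to1$ uniformly there as $\eps\to0$. Since $0<f_\eps'\le1/r$, we also have $f_\eps'\to0$ in $L^2$ of this set. It follows that
\[
\lim_{\eps\to0}\big(E_\eps[f_\eps u]-E_\eps[u_\eps]\big)=E[u]-E[n]<0 .
\]
This completes the proof.
\end{proof}

\end{document}
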